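# Universal abelian groups for purity at $\aleph_{\omega+1}$ when the singular cardinals hypothesis fails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuchs asked in which cardinals $\lambda$ there is a universal abelian $p$-group, or torsion-free group, for pure embeddings. We prove in ZFC that for $\lambda\ge 2^{\aleph_0}$ both questions are equivalent to one statement about countable sets. That statement is also equivalent to the existence of universal models for all countable stable theories. Starting from a supercompact cardinal, we then show that it can hold at $\aleph_{\omega+1}$ while $\aleph_\omega$ is strong limit and $2^{\aleph_\omega}=\aleph_{\omega+2}$. This settles, by independence, the case $\beth_\omega^+$ left open by Kojman and Shelah in 1992. The same model answers a question of Rinot on club guessing.

## 1. Introduction

A member $U$ of a class of abelian groups or modules is *purely universal in $\lambda$* if $|U|=\lambda$ and every member of size at most $\lambda$ embeds purely in $U$. Fuchs [Fu, Problem 5.1, p. 181] asks for which $\lambda$ there is a purely universal $p$-group, and likewise a purely universal torsion-free group. Herzog and Mazari-Armida [HM] solved the countable case for $p$-groups, completing their account of the problem below $\aleph_\omega$.

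### Previous results

Each cardinal $\lambda\ge2^{\aleph_0}$ falls under exactly one of three cases.

**(I)** $\mu^{\aleph_0}\le\lambda$ for all $\mu<\lambda$. Here the universal groups exist [KM], [Ma].

**(II)** $\mu^+<\lambda<\mu^{\aleph_0}$ for some $\mu$. If $\lambda$ is regular, they do not exist [KS95], [Ma]. Kojman and Shelah [KS92] proved the same for universal models of countable stable unsuperstable theories. Their result also covers singular $\lambda$ that have fewer than $\lambda$ fixed points of the aleph function below them.

**(III)** $\lambda=\mu^+<\mu^{\aleph_0}$, where $\operatorname{cf}\mu=\omega$ and $\nu^{\aleph_0}<\mu$ for all $\nu<\mu$.

The first possible instance of (III) is $\aleph_{\omega+1}$. This case is explicitly left open in [KS92]. It is Case 5 in Shelah's list [Sh01], where he notes that club guessing by sets of order type $\mu$ is consistent and rules out universal groups.

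For graphs, there are positive consistency results at successors of singular cardinals, due to Džamonja–Shelah [DS], Cummings–Džamonja–Morgan [CDM] and Poór–Shelah [PS]. These do not address (III). Indeed, [DS] observes that its model has the club guessing just mentioned. As far as I know, no instance of (III) was known in which universal groups can exist.

### New results

Consider the following statement.

> $(\ast)_\lambda$: There is a family $\mathcal F$ of at most $\lambda$ countable subsets of $\lambda$ with this property. For every family $\mathcal G$ of at most $\lambda$ countable subsets of $\lambda$, there is an injection $e:\lambda\to\lambda$ such that each $e[g]$, $g\in\mathcal G$, is contained in a member of $\mathcal F$.

**Theorem A (ZFC).** *Let $\lambda\ge2^{\aleph_0}$ and let $p$ be a prime. The following are equivalent.*

1. $(\ast)_\lambda$.
2. *Every countable complete stable theory with infinite models has a model of size $\lambda$ in which all its models of size at most $\lambda$ embed elementarily.*
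3. *For every countable ring $R\neq0$ there is a purely universal $R$-module in $\lambda$.*
4. *There is a purely universal abelian group in $\lambda$.*
5. *There is a purely universal abelian $p$-group in $\lambda$.*
6. *There is a purely universal torsion-free abelian group in $\lambda$.*

Earlier transfer results went from stable unsuperstable theories to trees [KS92] and, under pcf hypotheses, from certain combinatorial structures to separable $p$-groups [Sh97, §6]. By Theorem A, the result of [KS92] for singular cardinals applies to both of Fuchs' classes.

Our main result concerns case (III).

**Theorem B.** *Suppose that a supercompact cardinal is consistent. Then each of the following is consistent with*
$$\mathrm{ZFC}+\mathrm{CH}+\text{“}\aleph_\omega\text{ is strong limit”}+2^{\aleph_\omega}=\aleph_{\omega+2}.$$

1. *All the statements of Theorem A hold for $\lambda=\aleph_{\omega+1}$.*
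2. *All of them fail for $\lambda=\aleph_{\omega+1}$.*

Part (1) is the new direction. Part (2) makes Shelah's remark explicit with the same cardinal arithmetic.

**Corollary C.** *In the model of Theorem B(1), for any family of $\aleph_{\omega+1}$ subsets of $\aleph_{\omega+1}$, each of size $\aleph_\omega$, some club contains no member of the family.*

So ZFC does not prove that the successor of a singular $\mu$ carries a club guessing sequence of order type $\mu$. This answers [Ri, Problem 13] negatively, relative to a supercompact cardinal.

### Method

We add $\kappa^{++}$ generic injections $r:\kappa^+\to\kappa^+$, where $\kappa$ is supercompact. We then build a normal measure on $\kappa$ by lifting an elementary embedding $j$. A master condition says nothing about $j(r)$ outside the range of $j$, so we may choose those values. We choose them so that the generic injections put any $\kappa^+$ functions into a fixed normal form modulo the measure. Prikry forcing turns this into $(\ast)_{\kappa^+}$.

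The first forcing uses Todorčević's method of models as side conditions. It is inspired by Asperó's forcing against club guessing at successors of regular cardinals [As]. Prescribing values of the generic on the $j$-side goes back to Woodin (see [Cu]). Preparing a supercompact cardinal and then singularizing it is the approach of [DS].

## 2. Proof of Theorem A

### (1) implies (2)

Let $\mathcal F$ witness $(\ast)_\lambda$. Let $S$ be the set of triples $s=(J,\le,d)$ such that:

- $J$ is a subset of a member of $\mathcal F$;
- $\le$ is a well-founded partial order on $J$ with a greatest element;
- $d:J\to2^\omega$.

Then $|S|\le\lambda$. Let $c(s)$ be the value of $d$ at the greatest element. Put $t\le s$ if $t$ is the restriction of $s$ to $\{k:k\le i\}$ for some $i\in J$. The set $\{t:t\le s\}$ is order-isomorphic to $J$. Hence $S$ is well-founded, and each element has countably many predecessors. Extend its order to a well-order $\prec$.

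Work in a monster model of the given stable theory, and write $\perp$ for forking independence. For each countable set $B$, list the 1-types over $\operatorname{acl}^{eq}(B)$ as $q_{B,x}$, $x\in2^\omega$. These types are stationary. By recursion along $\prec$, put $B_s=\{b_t:t<s\}$ and choose $b_s$ realizing $q_{B_s,c(s)}$ with $b_s\perp_{B_s}\{b_t:t\prec s\}$. We claim that
$$b_s\perp_{B_s}\{b_t:t\not\ge s\}.\tag{2.1}$$

Start with the elements $t\prec s$, and add the other $t\not\ge s$ one at a time in the order $\prec$. When $t$ is added, the set $E=\{b_u:u\prec t,\ u\not\ge s\}$ contains $B_t$. So $b_t\perp_E b_s$. Symmetry and transitivity extend $b_s\perp_{B_s}E$ to $b_s\perp_{B_s}Eb_t$. Finite character handles limits. This proves (2.1).

Let $\{a_\alpha:\alpha<\lambda\}$ enumerate a model, with repetitions allowed. By local character, choose countable sets $u_\alpha\subseteq\alpha$ such that
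$$a_\alpha\perp_{\{a_\beta:\beta\in u_\alpha\}}\{a_\beta:\beta<\alpha\},\qquad \beta\in u_\alpha\Rightarrow u_\beta\subseteq u_\alpha .$$
The relation $\beta\in u_\alpha$ is a well-founded strict partial order. Apply $(\ast)_\lambda$ to the sets $u_\alpha\cup\{\alpha\}$ to get an injection $e$.

We define $d(\alpha)\in2^\omega$ by recursion. We write $s_\alpha\in S$ for the copy under $e$ of the poset $u_\alpha\cup\{\alpha\}$ labelled by $d$. Whatever labels are chosen, the predecessors of $s_\alpha$ are the $s_\beta$ with $\beta\in u_\alpha$, and $s_\beta\not\ge s_\alpha$ for $\beta<\alpha$.

Suppose that the map $a_\beta\mapsto b_{s_\beta}$, $\beta<\alpha$, is elementary. Extend it to an automorphism $\sigma$. Put $B=\{b_{s_\beta}:\beta\in u_\alpha\}$, and choose $d(\alpha)$ so that $\sigma(a_\alpha)$ realizes $q_{B,d(\alpha)}$. Then $b_{s_\alpha}$ realizes the same stationary type. Both elements are independent from $\{b_{s_\beta}:\beta<\alpha\}$ over $B$, the second by (2.1). So the map stays elementary when we add $a_\alpha\mapsto b_{s_\alpha}$.

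Thus any model of size $\lambda$ containing all the $b_s$ is universal.

### (2) implies (3)–(6)

As in [HM], we use a largest complete theory. Let $L$ be the direct sum of $\aleph_0$ copies of each countable $R$-module, up to isomorphism. Then $|L|\le2^{\aleph_0}$. The theory of $L$ is stable, as is every complete theory of modules [Pr, Theorem 3.1].

Given a module $A$ of size at most $\lambda$, take a countable $A_0\equiv A$. Then $A\oplus L\equiv A_0\oplus L\cong L$. Hence $A\oplus L$, and so $A$, embeds purely in a universal model of $\operatorname{Th}(L)$. This gives (3), and (4) is a special case.

Let $U$ be as in (4), with torsion subgroup $tU$. Its $p$-primary component witnesses (5). The group $U/tU$ witnesses (6). Indeed, a torsion-free pure subgroup $G$ of $U$ maps injectively into $U/tU$. If $g\in G$ and $g=nu+t$ with $mt=0$ and $m>0$, then $mg\in mnU\cap G=mnG$. So $g\in nG$, and the image of $G$ is pure.

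### Each of (5) and (6) implies (1)

Let $U$ be the universal group. Fix a basis of each $\mathbb F_p$-space $p^nU/p^{n+1}U$, and write $\operatorname{supp}$ for the finite support of a vector. Choose a representative of each coset of $p^nU$, and let $\rho_n(u)$ be the representative of $u+p^nU$. Put $\pi_n(u)=u-\rho_n(u)+p^{n+1}U$. Then
$$\pi_n(u+v)=\pi_n(u)+(v+p^{n+1}U)\qquad(v\in p^nU).\tag{2.2}$$
The set
$$Y=\bigcup_{u\in U}\ \prod_{n<\omega}\operatorname{supp}\pi_n(u)$$
has size at most $\lambda$. Well-order it.

For $y\in Y$ and infinite $A\subseteq\omega$, let $\tau(y,A)$ be the least member of $Y$ that agrees with $y$ at infinitely many points of $A$. Put
$$Z_y=\{\tau(y,A):A\subseteq\omega\text{ infinite}\}\times\mathcal P(\omega).$$
Let $\mathcal F$ consist of all countable subsets of the sets $Z_y$. Since $|Z_y|\le2^{\aleph_0}$, we have $|\mathcal F|\le\lambda$. We show that $\mathcal F$ witnesses $(\ast)_\lambda$, after identifying $Y\times\mathcal P(\omega)$ with a subset of $\lambda$.

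Let $\mathcal G$ be given. We may assume that its members are nonempty and that it contains all singletons.

**Claim.** *There are injections $e_n$ with domain $\lambda$ such that $\langle e_n(\eta(n)):n<\omega\rangle\in Y$ whenever $g\in\mathcal G$ and $\eta\in g^\omega$.*

*Proof.* In case (5), let $H$ be the torsion subgroup of $\prod_n(\mathbb Z/p^{n+1}\mathbb Z)^{(\lambda)}$. In case (6), let $H=\prod_n\mathbb Z^{(\lambda)}$. Let $b_{n,\alpha}$, $\alpha<\lambda$, be the standard generators of the $n$th factor. For $\eta\in\lambda^\omega$ and $\varepsilon\in2^\omega$, put $x_{\eta,\varepsilon}=(\varepsilon_np^nb_{n,\eta(n)})_n$. In both cases $x_{\eta,\varepsilon}\in H$ and
$$x_{\eta,\varepsilon}-\sum_{k\le n}\varepsilon_kp^kb_{k,\eta(k)}\in p^{n+1}H.\tag{2.3}$$

Take a pure subgroup $G\le H$ of size $\lambda$ containing all $b_{n,\alpha}$, and all $x_{\eta,\varepsilon}$ with $\eta\in g^\omega$ for some $g\in\mathcal G$. Let $\varphi:G\to U$ be a pure embedding.

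For fixed $n$, the vectors $v_{n,\alpha}=\varphi(p^nb_{n,\alpha})+p^{n+1}U$ are linearly independent, by purity. So the supports of any $k$ of them have at least $k$ elements in total. Marshall Hall's theorem for families of finite sets gives an injective choice $e_n(\alpha)\in\operatorname{supp}v_{n,\alpha}$.

Given $\eta$, choose $\varepsilon_n\in\{0,1\}$ recursively so that $e_n(\eta(n))$ lies in the support of
$$\pi_n\Big(\varphi\Big(\sum_{k<n}\varepsilon_kp^kb_{k,\eta(k)}\Big)\Big)+\varepsilon_nv_{n,\eta(n)}.$$
At least one of the two choices works. By (2.2) and (2.3), this vector equals $\pi_n(\varphi(x_{\eta,\varepsilon}))$. ∎

For $\alpha<\lambda$, put
$$y_\alpha=\langle e_n(\alpha):n<\omega\rangle\in Y,\qquad t_\alpha=\tau(y_\alpha,\omega),\qquad A_\alpha=\{n:t_\alpha(n)=y_\alpha(n)\}.$$
The map $e(\alpha)=(t_\alpha,A_\alpha)$ is injective, because each $e_n$ is.

Given $g\in\mathcal G$, choose pairwise disjoint infinite sets $A'_\alpha\subseteq A_\alpha$ for $\alpha\in g$. Choose $\eta\in g^\omega$ equal to $\alpha$ on $A'_\alpha$, and let $y=\langle e_n(\eta(n)):n<\omega\rangle\in Y$. For $\alpha\in g$ we have $\tau(y,A'_\alpha)=\tau(y_\alpha,A'_\alpha)=t_\alpha$. Hence $e[g]\subseteq Z_y$. This proves Theorem A. ∎

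## 3. Adding many injections of $\kappa^+$

From now on, $\kappa$ is supercompact in $V$, and
$$\lambda=\kappa^+=2^\kappa,\qquad\theta=\kappa^{++}=2^\lambda .$$
We assume that $\kappa$ stays supercompact after any ${<}\kappa$-directed closed forcing. This is arranged by forcing GCH and then applying Laver's preparation [La].

Fix a well-order $\lhd$ of $H(\theta)$ of type $\theta$. We use two kinds of elementary submodels of $(H(\theta),\in,\lhd)$.

- $N$ is *small* if $\kappa\subseteq N$, $|N|=\kappa$ and ${}^{<\kappa}N\subseteq N$.
- $X$ is *large* if $\lambda\subseteq X$, $|X|=\lambda$ and ${}^{\kappa}X\subseteq X$.

For either kind write $\delta_N=N\cap\lambda$. If $N$ is small, then $\delta_N$ is an ordinal of cofinality $\kappa$ with $\kappa<\delta_N<\lambda$. The intersection of a small model with a model of either kind is small. If $x\in N$ and $|x|\le\kappa$, then $x\subseteq N$.

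**Lemma 3.1.** *Let $N$ be small, let $X$ be small or large, and suppose $\delta_N\le\delta_X$. If $x\in N$ and $|x|\le\kappa$, then $x\cap X\in N$.*

*Proof.* Suppose $y\in x\cap X$, $z\in x$ and $z\lhd y$. The $\lhd$-least surjection from $\lambda$ onto the predecessors of $y$ belongs to both models. It sends some $\alpha<\delta_N$ to $z$, so $z\in X$. Thus $x\cap X$ is a $\lhd$-initial segment of $x$. It is either $x$ or is definable from $x$ and one element of $x$. ∎

For $N$ and $X$ as in the lemma, consider these conditions.

- **(C1)** $x\cap X\in X$ for every $x\in N$ with $|x|\le\kappa$.
- **(C2)** If $\delta_N<\delta_X$, then $N\cap X\in X$.

Both hold if $X$ is large, if $N\in X$, or if $N=X$. Call two small models *coherent* if (C1) and (C2) hold for each way of naming them $N,X$ with $\delta_N\le\delta_X$.

**Definition 3.2.** A condition in $\mathbb P$ is a pair $p=(w_p,\mathcal N_p)$ such that:

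1. $w_p\subseteq\theta\times\lambda\times\lambda$ has size less than $\kappa$, and for each $\xi$ the set $\{(\alpha,\beta):(\xi,\alpha,\beta)\in w_p\}$ is an injective partial function.
2. $\mathcal N_p$ is a set of fewer than $\kappa$ pairwise coherent small models.
3. If $(\xi,\alpha,\beta)\in w_p$ and $\xi\in N\in\mathcal N_p$, then
$$\alpha<\delta_N\iff\beta<\delta_N,\qquad\alpha=\delta_N\iff\beta=\delta_N.$$

The order is reverse inclusion in both coordinates. Unions of conditions are taken coordinatewise.

Apart from the size bounds, each requirement involves at most two triples or models. So the union of two compatible conditions is a condition. The same holds for the union of a directed set of fewer than $\kappa$ conditions. Thus $\mathbb P$ is ${<}\kappa$-directed closed. Also $\mathbb P\subseteq H(\theta)$.

If $X$ is large or $X\in\mathcal N_p$, define
$$p|X=\big(w_p\cap X,\ \{N\cap X:N\in\mathcal N_p,\ \delta_N<\delta_X\}\big).$$

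**Lemma 3.3.** *We have $p|X\in\mathbb P\cap X$. Every $q\in\mathbb P\cap X$ with $q\le p|X$ is compatible with $p$.*

*Proof.* By (C2) and the closure of $X$, we have $p|X\in X$. Requirements 1 and 3 are inherited from $p$. For requirement 2, take $N_1,N_2\in\mathcal N_p$ with $\delta_{N_1}\le\delta_{N_2}<\delta_X$.

If $x\in N_1\cap X$ has size at most $\kappa$, then $x\cap(N_2\cap X)=x\cap N_2$. This set is in $N_2$ by (C1). It is in $X$ because $x$ and $N_2\cap X$ are.

If $\delta_{N_1}<\delta_{N_2}$, then $y=N_1\cap N_2\in N_2$. Now $y\cap X\in X$ by (C1), and $y\cap X\in N_2$ by Lemma 3.1. So $N_1\cap X$ and $N_2\cap X$ are coherent.

We now check that $p\cup q$ is a condition. All triples and models of $q$ belong to $X$. Note that

> (†) a triple $(\xi,\alpha,\beta)\in w_p$ with $\xi\in X$ either belongs to $w_q$ or has $\alpha,\beta\ge\delta_X$.

Requirement 1 follows from (†). So does requirement 3 for triples of $p$ and models of $q$.

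Next take $(\xi,\alpha,\beta)\in w_q$ and $\xi\in N\in\mathcal N_p$. If $\delta_N\ge\delta_X$, then $\alpha,\beta<\delta_N$. Otherwise $\xi\in N\cap X\in\mathcal N_q$ and $\delta_{N\cap X}=\delta_N$. Requirement 3 holds in both cases.

It remains to show that any $K\in\mathcal N_q$ and $N\in\mathcal N_p$ are coherent.

Suppose $\delta_N\ge\delta_X$. Then $X\in\mathcal N_p$ and $\delta_K<\delta_N$. The model $K$ and all its elements belong to $X$. So (C1) for $(X,N)$ gives both (C1) and (C2) for $(K,N)$.

Suppose $\delta_N<\delta_X$. Then $N'=N\cap X$ is coherent with $K$, and $K\cap N=K\cap N'$. This gives (C2) in either direction. For (C1), let $|x|\le\kappa$.

- If $\delta_K\le\delta_N$ and $x\in K$, then $x\cap N=x\cap N'\in N'\subseteq N$.
- If $\delta_N\le\delta_K$ and $x\in N$, then $x'=x\cap X\in N'$ by (C1) and Lemma 3.1. Hence $x\cap K=x'\cap K\in K$. ∎

**Lemma 3.4.** *$\mathbb P$ has the $\theta$-chain condition and preserves all cardinals.*

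*Proof.* Let $\chi$ be a sufficiently large regular cardinal, and let $A$ be a maximal antichain. Choose $X^*\prec H(\chi)$ containing $A,\mathbb P,\lhd$ such that $X=X^*\cap H(\theta)$ is large. This is possible because $\lambda^\kappa=\lambda$. For $p\in A$, elementarity gives $q\in X$ extending both $p|X$ and some $a\in A\cap X$. By Lemma 3.3, $p=a$. So $A\subseteq X$ and $|A|\le\lambda$.

It remains to preserve $\lambda$. Suppose $p\Vdash\dot f:\kappa\to\lambda$. Choose $X^*\prec H(\chi)$ containing $p,\dot f,\mathbb P,\lhd$ such that $X=X^*\cap H(\theta)$ is small. Then $p^+=(w_p,\mathcal N_p\cup\{X\})$ is a condition.

Given $p'\le p^+$ and $i<\kappa$, some $q\in X$ below $p'|X$ decides $\dot f(i)$. The decided value is below $\delta_X$, and $q$ is compatible with $p'$. Hence $p^+$ forces $\operatorname{ran}\dot f\subseteq\delta_X$. ∎

Let $G$ be $\mathbb P$-generic and put $W=V[G]$. Let $\mathcal N_G=\bigcup_{p\in G}\mathcal N_p$. Put $r_\xi(\alpha)=\beta$ if $(\xi,\alpha,\beta)$ occurs in a member of $G$.

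Each $r_\xi$ is a total injection $\lambda\to\lambda$. To see this, suppose that $p$ does not define $r_\xi(\alpha)$. If $\alpha=\delta_N$ for some $N\in\mathcal N_p$ containing $\xi$, add $(\xi,\alpha,\alpha)$. Otherwise add $(\xi,\alpha,\beta)$ for an unused $\beta\in[\alpha,\alpha+\kappa)$. This is allowed because no ordinal in $(\alpha,\alpha+\kappa)$ has cofinality $\kappa$.

By requirement 3,
$$\alpha\le\delta_N\iff r_\xi(\alpha)\le\delta_N\qquad(\xi\in N\in\mathcal N_G).\tag{3.1}$$

By density, the sets $\{\alpha<\kappa:r_\xi(\alpha)=\alpha\}$, $\xi<\theta$, are pairwise distinct. Counting names now gives $2^\kappa=2^\lambda=\theta$ in $W$. The cardinal $\kappa$ is still supercompact in $W$.

## 4. Constructing the measure

In $V$, fix strictly increasing functions $s_{\gamma,\beta}:\kappa\to\kappa$, for $\gamma,\beta<\lambda$, any two of which are eventually different. For each $\delta<\lambda$ of cofinality $\kappa$, fix a strictly increasing cofinal map $c_\delta:\kappa\to\delta$. Let $\gamma^*$ be the least ordinal $\ge\gamma$ of cofinality $\kappa$. Define
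$$h(\gamma,\beta,i)=h_{\gamma,\beta}(i)=c_{\gamma^*}(s_{\gamma,\beta}(i)).$$
These functions have two properties.

- **(H1)** They are injective and pairwise eventually different.
- **(H2)** Let $\delta<\lambda$ have cofinality $\kappa$. If $\gamma\le\delta$, then $h_{\gamma,\beta}$ is everywhere below $\delta$. If $\gamma>\delta$, it is eventually above $\delta$.

For a measure $D$ on $\kappa$ and $f:\kappa\to\lambda$, let $\ell(f)$ be the least $\gamma<\lambda$ such that $f(i)<\gamma$ for $D$-almost all $i$. For inaccessible $\alpha<\kappa$, put $\mathbb C_\alpha=\operatorname{Col}(\alpha^{+3},{<}\kappa)$.

**Proposition 4.1.** *In $W$ there is a normal measure $D$ on $\kappa$ with the following properties.*

*(a) Let $I\subseteq\lambda$, and let $f_\alpha:\kappa\to\lambda$, $\alpha\in I$, be nonconstant and pairwise distinct modulo $D$. Then there is an injection $r:\lambda\to\lambda$ such that*
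$$r\circ f_\alpha=h_{r(\ell(f_\alpha)),\,r(\alpha)}\pmod D\qquad\text{for all }\alpha\in I.$$

*(b) There is a filter $\mathcal K\in W$ that is generic over $\operatorname{Ult}(W,D)$ for the collapse $[\alpha\mapsto\mathbb C_\alpha]_D$.*

*Proof.* In $W$, take a $\theta$-supercompactness embedding $j$ with critical point $\kappa$ and $j(\kappa)>\theta$. Its target has the form $M[j(G)]$, where $j\restriction V:V\to M$ is elementary. The forcing $j(\mathbb P)$ adds no $\theta$-sequences over $M$. Hence $M$ is closed under $\theta$-sequences in $W$. We keep $j\restriction V$ and construct a different lifting of it.

**Admissible conditions.** Let $m=\bigcup_{p\in G}j(p)$. This is a condition of $j(\mathbb P)$. Its triples are exactly the $(j(\xi),j(\alpha),j(r_\xi(\alpha)))$. Its models are exactly the $j(N)$ with $N\in\mathcal N_G$.

The *support* of a condition is the set of ordinals that are first coordinates of its triples or belong to one of its models. Call $q\in j(\mathbb P)$ *admissible* if $q=m\cup s$ for a condition $s$ whose support is contained in $j(\xi)$, for some $\xi<\theta$. Call such a $\xi$ *fresh* for $q$.

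If $\xi$ is fresh, then all triples of $q$ with first coordinate $j(\xi)$ come from $m$. So do all models of $q$ that contain $j(\xi)$. The union of a decreasing sequence of fewer than $\theta$ admissible conditions is admissible. We also have:

> (‡) Let $\dot f$ be a $\mathbb P$-name for a function from a ground model set $E\subseteq V_\kappa$ into $V$, and let $x\in j(E)$. Every admissible $q$ has an admissible extension deciding $j(\dot f)(x)$.

To prove (‡), choose in $V$, for each $y\in E$, a maximal antichain $A_y$ deciding $\dot f(y)$. By Lemma 3.4, one ordinal $\xi<\theta$ contains the supports of all their members. Take $a\in j(A)_x$ compatible with $q$. Its support is contained in $j(\xi)$, so $q\cup a$ works.

**The recursion.** In $W$, list the following tasks in order type $\theta$. This is possible because $2^\lambda=\theta$.

- Type I: a sequence $\langle f_\alpha:\alpha\in I\rangle$ of functions $\kappa\to\lambda$, where $I\subseteq\lambda$.
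- Type II: a sequence of dense open sets $O_\alpha\subseteq\mathbb C_\alpha$, indexed by the inaccessibles below $\kappa$.

Starting from $m$, we build in $W$ a decreasing sequence of admissible conditions. We treat one task at each stage and take unions at limits.

*Type I.* Choose names $\dot f_\alpha$. Apply (‡) at most $\lambda$ times to reach an admissible $q$ deciding every $j(\dot f_\alpha)(\kappa)$. Call the values $z_\alpha$. If they are not pairwise distinct, or if one lies in $j[\lambda]$, the stage ends.

Otherwise, let $\ell_\alpha$ be the least $\gamma<\lambda$ with $z_\alpha<j(\gamma)$. It exists because some member of $G$ forces a bound on $\dot f_\alpha$. Take $\xi$ fresh for $q$, write $r=r_\xi$, and put
$$y_\alpha=j(h_{r(\ell_\alpha),r(\alpha)})(\kappa).$$
Add to $q$ all the triples $(j(\xi),z_\alpha,y_\alpha)$, $\alpha\in I$.

We check that the result is a condition. It belongs to $M$ and satisfies the size bound. By (H1) and the injectivity of $r$, the $y_\alpha$ are distinct and lie outside $j[\lambda]$. The same holds for the $z_\alpha$. The partial function already present at coordinate $j(\xi)$ has domain and range inside $j[\lambda]$. So requirement 1 holds.

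A model of $q$ containing $j(\xi)$ has the form $j(N)$ with $\xi\in N\in\mathcal N_G$. Neither $z_\alpha$ nor $y_\alpha$ equals $j(\delta_N)$. By the definition of $\ell_\alpha$, then (3.1), then (H2),
$$z_\alpha<j(\delta_N)\iff\ell_\alpha\le\delta_N\iff r(\ell_\alpha)\le\delta_N\iff y_\alpha<j(\delta_N).$$
So requirement 3 holds. The new condition is admissible, with $\xi+1$ fresh.

*Type II.* At these stages we also build a decreasing sequence in $j(\mathbb C)_\kappa=\operatorname{Col}(\kappa^{+3},{<}j(\kappa))^M$. Let $c^-$ be the union of its earlier terms, which is a condition. Choose in $W$ a function $o$ such that $o(\alpha,c)\in O_\alpha$ extends $c$, for each $c\in\mathbb C_\alpha$. By (‡), extend the current condition to an admissible $q$ deciding $j(\dot o)(\kappa,c^-)$. The decided value $c^+\le c^-$ is the next term.

Fix in $V$ a map $b:\lambda\to V_\kappa$ that takes each value at unboundedly many ordinals below $\kappa$. Choose $\beta\in[\kappa,j(\kappa))$ with $j(b)(\beta)=c^+$. Take $\xi$ fresh for $q$ and add the triple $(j(\xi),\kappa,\beta)$.

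This gives an admissible condition, because $\kappa$ and $\beta$ lie outside $j[\lambda]$ and below every $j(\delta_N)$. Associate with this task the function $C=b\circ r_\xi\restriction\kappa$.

**The measure.** The union $q^*$ of the whole sequence is a condition of $j(\mathbb P)$. Let $G^*$ be $j(\mathbb P)$-generic over $W$ with $q^*\in G^*$. Since $j[G]\subseteq G^*$, the map $j\restriction V$ lifts to an elementary $j^*:W\to M[G^*]$.

Every $f:\kappa\to\lambda$ in $W$ occurs in a task, so the recursion has determined $j^*(f)(\kappa)$. Therefore
$$D=\{A\in\mathcal P(\kappa)^W:\kappa\in j^*(A)\}$$
belongs to $W$, and it is a normal measure there.

For a sequence as in (a), the values $z_\alpha=j^*(f_\alpha)(\kappa)$ are distinct and outside $j[\lambda]$, and $\ell_\alpha=\ell(f_\alpha)$. Its task ensured that $j^*(r)(z_\alpha)=y_\alpha$. This is (a).

The function $C$ associated with a type II task satisfies $j^*(C)(\kappa)=c^+$. So the classes $[C]_D$ form a decreasing sequence that meets every dense open subset of the collapse in $\operatorname{Ult}(W,D)$. They generate the filter required in (b). ∎

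We now pass to functions of several variables. For $a\subseteq\lambda$, let $\operatorname{cl}(a)$ be the closure of $a$ under $h:\lambda\times\lambda\times\kappa\to\lambda$. It is countable when $a$ is.

**Lemma 4.2.** *In $W$, let $\mathcal H$ be a family of at most $\lambda$ functions $F:[\kappa]^n\to\lambda$, where $n<\omega$ may depend on $F$. There is an injection $r:\lambda\to\lambda$ such that for each $F\in\mathcal H$ there are a finite $a(F)\subseteq\lambda$ and a set $A(F)\in D$ with*
$$r(F(x))\in\operatorname{cl}(a(F)\cup x)\qquad\text{for all }x\in[A(F)]^n.$$

*Proof.* If $F$ has arity $n+1$ and $x\in[\kappa]^n$, define the *section* $F_x$ by $F_x(i)=F(x\cup\{i\})$ for $i$ above $x$, and $F_x(i)=0$ otherwise.

Partition $\lambda$ into sets $I_k$, $k<\omega$, each of size $\lambda$. Put $\mathcal H_0=\mathcal H$. Given $\mathcal H_k$, consider the nonconstant $D$-classes of sections of its members. Give distinct indices $\alpha\in I_k$ to those classes that have no index yet, and choose representatives $f_\alpha$. For $F\in\mathcal H_k$ of positive arity, define $F'$ and $F''$, of arity one less, by
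$$(F'(x),F''(x))=\begin{cases}(\gamma,\gamma)&\text{if }F_x\text{ is constantly }\gamma\text{ modulo }D,\\ (\ell(f_\alpha),\alpha)&\text{if }F_x=f_\alpha\text{ modulo }D.\end{cases}$$
Let $\mathcal H_{k+1}$ consist of all these $F'$ and $F''$.

Apply Proposition 4.1(a) to all the chosen $f_\alpha$, obtaining $r$. We prove the conclusion for every $F\in\bigcup_k\mathcal H_k$ by induction on arity.

For arity $0$, take $a(F)=\{r(F(\emptyset))\}$. For arity $n+1$ and each $x\in[\kappa]^n$, there is $A_x\in D$ such that for all $i\in A_x$,
$$r(F(x\cup\{i\}))\in\big\{\,r(F'(x)),\ h\big(r(F'(x)),r(F''(x)),i\big)\big\}.$$
So we may take $a(F)=a(F')\cup a(F'')$ and
$$A(F)=A(F')\cap A(F'')\cap\{i:i\in A_x\text{ for all }x\in[i]^n\}.$$
This set is in $D$ by normality. ∎

## 5. Proof of Theorem B(1)

We force over $W$ with Prikry forcing with interleaved collapses, guided by $\mathcal K$. This is Woodin's version of a forcing of Magidor; see [Gi] and [HU, §2].

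A *stem* is a sequence $s=\langle c_0,\alpha_0,c_1,\dots,\alpha_{n-1},c_n\rangle$ such that:

- $\alpha_0<\dots<\alpha_{n-1}<\kappa$ are inaccessible;
- $c_0\in\operatorname{Col}(\omega_1,{<}\kappa)$;
- $c_i\in V_{\alpha_i}$ and $c_{i+1}\in\mathbb C_{\alpha_i}$ for $i<n$.

An *upper part* is a function $C$ whose domain is a set of inaccessibles in $D$, such that $[C]_D\in\mathcal K$ and $C(\alpha)\in\mathbb C_\alpha\cap V_\beta$ whenever $\alpha<\beta$ are in its domain. We say that $C'$ *refines* $C$ if $\operatorname{dom}C'\subseteq\operatorname{dom}C$ and $C'(\alpha)\le C(\alpha)$ on $\operatorname{dom}C'$.

A condition of $\mathbb Q$ is a pair $(s,C)$. We always discard from $\operatorname{dom}C$ those $\alpha$ with $s\notin V_\alpha$. A condition is extended by strengthening the collapse conditions in $s$, appending finitely many pairs $\langle\alpha,c\rangle$ with $\alpha\in\operatorname{dom}C$ and $c\le C(\alpha)$, and refining $C$. The extension is *direct*, written $\le^*$, if no pair is appended. For finite $x\subseteq\operatorname{dom}C$, let $(s,C)^\frown x$ be obtained by appending $\langle\alpha,C(\alpha)\rangle$ for each $\alpha\in x$, in increasing order.

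We use the following standard facts. They need only a normal measure and a guiding generic.

- **(Q1)** Conditions with the same stem are compatible, so $\mathbb Q$ has the $\lambda$-chain condition.
- **(Q2)** The order $\le^*$ is countably closed. Given countably many upper parts for each stem $s$, there is one upper part $C$ such that, for every $s$, its restriction to $\{\alpha:s\in V_\alpha\}$ refines those given for $s$.
- **(Q3)** The generic sequence $\langle\kappa_n:n<\omega\rangle$ is eventually inside each member of $D$.
- **(Q4)** Every bounded subset of $\kappa$ in the extension is added by a finite product of the collapses $\operatorname{Col}(\omega_1,{<}\kappa_0)$ and $\operatorname{Col}(\kappa_n^{+3},{<}\kappa_{n+1})$. In the extension CH holds, and $\kappa=\aleph_\omega$ is strong limit.

Fact (Q2) follows from normality and the fact that any $\kappa$ members of $\mathcal K$ have a lower bound in $\mathcal K$.

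Let $W'$ be the extension. By (Q1), (Q4) and $|\mathbb Q|=\theta$, it satisfies $\lambda=\aleph_{\omega+1}$ and $2^{\aleph_\omega}=\theta=\aleph_{\omega+2}$.

We need to know that countable sequences in $W'$ depend only on the points $\kappa_n$, and not on the collapses. This follows from the strong Prikry property, whose usual proof we include.

**Lemma 5.1.** *For every $g:\omega\to\lambda$ in $W'$ there is a sequence $\langle F_n:n<\omega\rangle\in W$, with $F_n:[\kappa]^{m_n}\to\lambda$, such that $g(n)=F_n(\{\kappa_0,\dots,\kappa_{m_n-1}\})$ for all $n$.*

*Proof.* Let $O$ be dense open and let $q$ be a condition. We first find $q'\le^*q$ and $m<\omega$ such that $q'^\frown x\in O$ for all $x$ of size $m$.

Call a stem *$0$-good* if some member of $O$ has that stem. Call $s$ *$(m+1)$-good* if, for some upper part $C$, the stem $s^\frown\langle\alpha,C(\alpha)\rangle$ is $m$-good for $D$-almost all $\alpha$. By induction, $m$-goodness is preserved when collapse conditions are strengthened.

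By genericity of $\mathcal K$, for each $s$ and $m$ there is an upper part $C_{s,m}$ such that one of the following holds throughout its domain:

1. $s^\frown\langle\alpha,C_{s,m}(\alpha)\rangle$ is $m$-good;
2. no $s^\frown\langle\alpha,c\rangle$ with $c\le C_{s,m}(\alpha)$ is $m$-good.

Since $\mathcal K$ is a filter, the first alternative holds exactly when $s$ is $(m+1)$-good.

Apply (Q2) to the $C_{s,m}$, the upper part of $q$, and a witness for each $0$-good stem. Call the result $C$. Replace the upper part of $q$ by $C$, and extend to a member of $O$. Its stem has the form $t^\frown\langle\beta_1,d_1,\dots,\beta_m,d_m\rangle$, where $t$ has the same length as the stem of $q$.

Remove the appended pairs one at a time. At each step the second alternative is excluded, so $t$ is $m$-good. Now apply the first alternative $m$ times. It shows that $(t,C)^\frown x$ has a $0$-good stem whenever $|x|=m$. By the choice of $C$, this condition lies in $O$. So $q'=(t,C)$ works.

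Given a name $\dot g$, apply this successively to the dense open sets deciding $\dot g(n)$. By countable closure of $\le^*$, densely many conditions $q$ have numbers $k_n$ such that $q^\frown x$ decides $\dot g(n)$ whenever $|x|=k_n$.

Take such a $q$ in the generic filter, with $k$ Prikry points in its stem. Then $q^\frown\{\kappa_k,\dots,\kappa_{k+k_n-1}\}$ is also in the filter. Put $m_n=k+k_n$. Let $F_n(y)$ be the value decided by $q^\frown x$, where $x$ consists of the last $k_n$ elements of $y$. Put $F_n(y)=0$ if $q^\frown x$ is undefined. ∎

**Proposition 5.2.** *In $W'$, the family*
$$\mathcal F=\big\{\operatorname{cl}(a\cup\{\kappa_n:n<\omega\}):a\in([\lambda]^{\le\aleph_0})^W\big\}$$
*witnesses $(\ast)_\lambda$.*

*Proof.* Its members are countable. It has size at most $\lambda$, since $\lambda^{\aleph_0}=\lambda$ in $W$.

Let $\mathcal G\in W'$ be a family of at most $\lambda$ nonempty countable subsets of $\lambda$. Represent an enumeration of each member as in Lemma 5.1. By (Q1), there is a set $\mathcal S\in W$ of at most $\lambda$ such sequences that contains a representative for every member of $\mathcal G$.

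For $F:[\kappa]^m\to\lambda$ and finite $t\subseteq\kappa$, define $F^t:[\kappa]^m\to\lambda$ by
$$F^t(x)=F(\text{the first }m\text{ elements of }t\cup x).$$
In $W$, apply Lemma 4.2 to all the functions $F_n^t$ with $\langle F_n:n<\omega\rangle\in\mathcal S$. This gives one injection $r$.

Let $g\in\mathcal G$ be represented by $\langle F_n:n<\omega\rangle\in\mathcal S$. The set
$$A=\{i<\kappa:i\in A(F_n^t)\text{ for all }n<\omega\text{ and all finite }t\subseteq i\}$$
belongs to $D$. Choose $k$ such that $\kappa_i\in A$ for all $i\ge k$, and put $t=\{\kappa_0,\dots,\kappa_{k-1}\}$. The set $a=\bigcup_na(F_n^t)$ belongs to $W$ and is countable there.

For each $n$, the set $x_n=\{\kappa_k,\dots,\kappa_{k+m_n-1}\}$ is contained in $A(F_n^t)$. Hence
$$r\big(F_n(\{\kappa_0,\dots,\kappa_{m_n-1}\})\big)=r(F_n^t(x_n))\in\operatorname{cl}(a\cup x_n).$$
So $r[g]\subseteq\operatorname{cl}(a\cup\{\kappa_n:n<\omega\})$, which is a member of $\mathcal F$. ∎

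Together with Theorem A, this proves Theorem B(1).

## 6. Club guessing and the opposite model

The next lemma is the Kojman–Shelah argument [KS92], stated for $(\ast)_\lambda$.

**Lemma 6.1.** *Suppose $2^{\aleph_0}\le\lambda=\mu^+<\mu^{\aleph_0}$. Suppose $\mathcal C\subseteq[\lambda]^\mu$ has size at most $\lambda$, and every club of $\lambda$ contains a member of $\mathcal C$. Then $(\ast)_\lambda$ fails.*

*Proof.* Let $\mathcal F$ be a family of at most $\lambda$ countable subsets of $\lambda$. For $C\in\mathcal C$, put $\pi_C(\beta)=\sup(C\cap(\beta+1))$. The sets $\pi_C[f]$, $f\in\mathcal F$, have at most $\lambda$ subsets in total. So some countable $g_C\subseteq C$ is contained in none of them.

Let $e:\lambda\to\lambda$ be injective. Choose $C\in\mathcal C$ inside the club
$$\{\delta<\lambda:\forall\alpha\ (\alpha<\delta\iff e(\alpha)<\delta)\}.$$
Then $\pi_C(e(\alpha))=\alpha$ for all $\alpha\in C$. So $e[g_C]$ is contained in no member of $\mathcal F$. Thus the family $\{g_C:C\in\mathcal C\}$ shows that $\mathcal F$ is not a witness. ∎

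In $W'$ we have $\aleph_\omega^{\aleph_0}=2^{\aleph_\omega}>\aleph_{\omega+1}$. So Corollary C follows from Lemma 6.1 and Proposition 5.2.

*Proof of Theorem B(2).* Start from the same $V$. Replace $\mathbb P$ by the suborder $\mathbb P_0$ of conditions that have no models and whose triples lie in $\theta\times\kappa\times\kappa$. This forcing is ${<}\kappa$-directed closed. It has the $\lambda$-chain condition by the $\Delta$-system lemma. It adds injections $r_\xi:\kappa\to\kappa$ and forces $2^\kappa=2^\lambda=\theta$.

Repeat the proof of Proposition 4.1, but end each type I stage as soon as the values $z_\alpha$ are decided. The type II stages are unchanged, since they use only ordinals $\kappa,\beta<j(\kappa)$. We obtain a normal measure with a guiding generic. Force with the corresponding $\mathbb Q$. As in Section 5, the extension satisfies CH, $\aleph_\omega$ is strong limit, and $2^{\aleph_\omega}=\aleph_{\omega+2}$.

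The two-step forcing has the $\lambda$-chain condition. So every club of $\lambda$ in the extension contains a club from $V$, and hence a member of $([\lambda]^\kappa)^V$. That family has size $\lambda$. By Lemma 6.1, $(\ast)_{\aleph_{\omega+1}}$ fails. By Theorem A, so do the other five statements. ∎

## 7. What is not settled

Above the continuum, Theorem A reduces both of Fuchs' questions to $(\ast)_\lambda$. The statement holds in case (I), and Theorem B shows that it is independent at the first instance of case (III). In case (II) it fails, except possibly at singular $\lambda$ with $\lambda$ fixed points of the aleph function below it. We do not decide those cardinals, and we do not treat $p$-groups below the continuum. We also do not know whether $(\ast)_{\aleph_{\omega+1}}$ is consistent with $\aleph_\omega$ strong limit and $2^{\aleph_\omega}>\aleph_{\omega+2}$.
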